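\documentclass[reqno,12pt]{article}
\usepackage[a4paper,textwidth=425pt,textheight=650pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Defi}[Thm]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}\def\C{\mathbb C}\def\N{\mathbb N}\def\D{\mathbb D}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fc{\mathfrak c}\def\fg{\mathfrak g}
\def\fh{\mathfrak h}\def\fk{\mathfrak k}\def\fm{\mathfrak m}\def\fn{\mathfrak n}
\def\fp{\mathfrak p}\def\fq{\mathfrak q}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\cH{\mathcal H}\def\cJ{\mathcal J}\def\cL{\mathcal L}\def\cP{\mathcal P}
\def\cR{\mathcal R}\def\cS{\mathcal S}\def\cU{\mathcal U}\def\cW{\mathcal W}
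\def\cZ{\mathcal Z}
\def\Ad{\mathrm{Ad}}\def\ad{\mathrm{ad}}\def\Re{\mathrm{Re}\,}
\def\SL{\mathrm{SL}}\def\SU{\mathrm{SU}}\def\Sp{\mathrm{Sp}}
\def\supp{\mathop{\rm supp}}\def\vr{\varrho}\def\dotvar{\,\cdot\,}

\title{Integrable subseries and cusp forms\\ for semisimple symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
For a semisimple symmetric space $G/H$ of arbitrary rank, with $G$ linear, and for $1\le p<2$, we determine the closure of the $L^p$-functions in each series of the Plancherel decomposition. The answer is an explicit inequality on the noncompact roots. For the discrete series it extends the theorem of Trombi--Varadarajan, Hecht--Schmid and Mili\v{c}i\'c from groups to symmetric spaces. We deduce a classification of the integrable cusp forms. We also show that a conjecture of Kr\"otz on the induced series fails for $\SL(3,\C)/\SU(1,2)$.
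\end{abstract}

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

This article determines which parts of the Plancherel decomposition of a semisimple symmetric space $X=G/H$ are generated by integrable functions.

For a reductive group, Harish-Chandra characterized the discrete part of the Schwartz space by the vanishing of integrals over unipotent radicals. Analogues for hyperbolic spaces and for spaces of split rank $1$ were developed in \cite{AFJS} and \cite{BK}. Flensted-Jensen and Kuit \cite{FJK} studied the integrals
$$
\cR_Pf(g)=\int_{N_P}f(gn)\,dn
$$
for $\sigma$-parabolic subgroups $P$ on three spaces of split rank $2$. On two of them the kernels of these transforms separate the Plancherel series. On the third, $\SL(3,\mathbb H)/\Sp(1,2)$, the integrals diverge for some Schwartz functions, as van den Ban had first observed.

For $f\in L^1(X)$ the integrals converge almost everywhere on every symmetric space. The difficulty is then spectral: one has to know which representations are seen by integrable functions. For the discrete series of a group this was settled by Trombi and Varadarajan \cite{TV}, Hecht and Schmid \cite{HS} and Mili\v{c}i\'c \cite{Mi}. For symmetric spaces, sufficiently regular discrete series are known to decay fast, see \cite{FJ,O2,KK}, and integrable discrete series are used in \cite{KK,MO} to produce eigenfunctions on locally symmetric spaces. Oshima \cite{O1} described the growth of an eigenfunction in terms of the support of its boundary value on a dual flag manifold. To my knowledge a necessary and sufficient condition in terms of roots has not been given. For the other series, Kr\"otz \cite[Introduction]{Kr} conjectured that the integrable functions are dense in the most continuous part, and that in its orthocomplement they generate exactly the series induced from integrable discrete series of Levi subgroups.

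We prove the following. Let $1\le p<2$, and let $\mu$ be the parameter of a discrete series of the symmetric space of a Levi subgroup $M$. The series induced from it contains a dense set of $L^p$-functions if
\begin{equation}\tag{$*$}\label{star}
|\mu(\beta^\vee)|>\Big(\frac2p-1\Big)\cdot\frac14\,\mathrm{tr}\,\big|\ad_{\fg_\C}(\beta^\vee)\big|
\quad\text{for every noncompact root $\beta$ of $M$,}
\end{equation}
and otherwise it contains no non-zero $L^p$-function. The precise statement is Theorem \ref{Thm subseries}. The case $M=G$ classifies the $L^p$ discrete series of $X$. In \eqref{star} the roots are those of $M$, but the trace is taken over $\fg_\C$. For this reason the first part of Kr\"otz's conjecture is true and the second part is false. We further show that the integrable cusp forms are spanned by the discrete series satisfying \eqref{star} with $p=1$. We do not propose a definition of cusp forms on the whole Schwartz space.

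The proofs use Flensted-Jensen's duality \cite{FJ}, the description of the discrete series by Oshima and Matsuki \cite{OM}, and the Plancherel theory of Delorme \cite{D2} and of van den Ban and Schlichtkrull \cite{BS3,BS4}. Parts (i) and (ii) of Theorem \ref{Thm decay} are a form of Oshima's principle that the support determines the growth; we prove them directly in the form that we need. The differential equations along rays in Section \ref{Section subseries} follow a method of Harish-Chandra and Wallach.

Section \ref{Section setup} fixes the notation and recalls the duality. In Section \ref{Section decay} we compute the decay of the discrete series, and in Section \ref{Section subseries} we treat the induced series. Section \ref{Section cusp} contains the application to cusp forms and the counterexample.

\section{Structure, duality and discrete series}\label{Section setup}

\subsection{Involutions, polar decomposition and exponents}

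Let $G$ be a connected semisimple real form of a connected complex group $G_\C$. Let $\sigma$ be an involution of $G$, let $H$ be an open subgroup of $G^\sigma$, and put $X=G/H$. We choose a Cartan involution $\theta$ commuting with $\sigma$, set $K=G^\theta$ and write $\fg=\fk\oplus\fp=\fh\oplus\fq$. The center of $\cU(\fg)$ is denoted by $\cZ(\fg)$, the left regular action by $L$, and the algebra of invariant differential operators by $\D(X)$. Euclidean norms are written $\|\dotvar\|$. Throughout,
$$
1\le p<2,\qquad \gamma:=\frac2p-1 .
$$

If $Y\in\fg_\C$ and $\ad(Y)$ is diagonalizable with real eigenvalues, we let $\vr_G(Y)$ be one quarter of the sum of the absolute values of these eigenvalues. Let $\fa_\fq$ be maximal abelian in $\fp\cap\fq$. On each Weyl chamber of $\fa_\fq$ the function $\vr_G$ is the half sum of the corresponding positive roots. We have $X=K\exp(\fa_\fq)H$, and the invariant measure is bounded by a multiple of $e^{2\vr_G(Y)}dk\,dY$. Hence for $\epsilon>0$
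\begin{equation}\label{eq sufficient}
|f(k\exp Y)|\le Ce^{-(1+\gamma+\epsilon)\vr_G(Y)}\quad\Longrightarrow\quad f\in L^p(X).
\end{equation}
In the other direction, every smooth vector $f$ of $L^p(X)$ satisfies
\begin{equation}\label{eq Sobolev}
\sup_{k\in K}|f(k\exp Y)|=o\big(e^{-(1+\gamma)\vr_G(Y)}\big)\qquad(Y\to\infty).
\end{equation}
Indeed, let $U$ be a compact neighborhood of $e$ in $G$. The proof of Bernstein's invariant Sobolev lemma \cite{Be} bounds $\mathrm{vol}(Ux)^{1/p}|f(x)|$ by an $L^p$-Sobolev norm of $f$ on $Ux$, and $\mathrm{vol}(Uk\exp(Y)H)\ge ce^{2\vr_G(Y)}$.

Let $f$ be $K$-finite and $\D(X)$-finite, and let $\fc$ be an open Weyl chamber of $\fa_\fq$. By \cite{B},
$$
f(k\exp Y)=\sum_\eta p_\eta(k,Y)\,e^{\eta(Y)-\vr_G(Y)}\qquad(Y\in\fc),
$$
where the $p_\eta$ are polynomials in $Y$ of bounded degree. The series is a finite sum of exponential polynomials multiplied by power series in the variables $e^{-\alpha(Y)}$, $\alpha$ simple, which converge on the unit polydisc. The $\eta$ with $p_\eta\ne0$ are called the \emph{exponents} of $f$ on $\fc$. For $D\in\D(X)$, each exponent of $Df$ is obtained from an exponent of $f$ by subtracting simple roots.

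\subsection{The dual Riemannian space}\label{Subsection dual}

From here to the end of Section \ref{Section decay} we assume that $H$ is connected. Functions on $G/H$ for other $H$ are pulled back to $G/H_e$. Let $G^d$, $K^d$, $H^d$ be the analytic subgroups of $G_\C$ with Lie algebras
$$
\fg^d=\fk^d\oplus\fp^d,\qquad
\fk^d=\fk\cap\fh+i(\fp\cap\fh),\qquad
\fh^d=\fk\cap\fh+i(\fk\cap\fq),
$$
where $\fp^d=i(\fk\cap\fq)+\fp\cap\fq$. Then $G^d/K^d$ is Riemannian; we write $o$ for its base point. The duality of \cite{FJ} is an injective map $f\mapsto f^d$ from $K$-finite smooth functions on $X$ to $H^d$-finite smooth functions on $G^d/K^d$. It commutes with $\cU(\fg)$ and with invariant differential operators, and $f^d(\exp Y)=f(\exp Y)$ for $Y\in\fp\cap\fq$.

By \cite{FJ,OM}, $X$ has discrete series if and only if $i(\fk\cap\fq)$ contains a maximal abelian subspace $\fb$ of $\fp^d$. We assume this until the end of Section \ref{Section decay}. Let $\Sigma$ be the root system of $\fb$ in $\fg^d$, with multiplicities $m_\beta$, coroots $\beta^\vee\in\fb$ and Weyl group $W$. The \emph{noncompact roots} are the elements of
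$$
\Sigma_n:=\{\beta\in\Sigma:\fg^d_\beta\not\subseteq\fh^d\}.
$$
Fix a positive system, with half sum $\rho$ and minimal parabolic subgroup $P^d=M^d\exp(\fb)N$. On $\fb$ we have $\vr_G=\frac12\sum_{\beta>0}m_\beta|\beta|$. The closed $H^d$-orbits in $\cB:=G^d/P^d$ are the sets $O_w=H^dwP^d=(K\cap H)wP^d$ with $w\in W$.

Define $\cH:G^d\to\fb$ by $g\in K^d\exp(\cH(g))N$. For $\lambda\in\fb^*$ let $I(\lambda)$ be the space of distributions $T$ on $G^d$ with $T(gmbn)=b^{\lambda-\rho}T(g)$ for $mbn\in P^d$. Supports of such distributions are viewed as subsets of $\cB$. The Poisson transform
$$
\cP T(g)=\int_{K^d}T(gk)\,dk=\int_{K^d}T(k)e^{-(\lambda+\rho)\cH(g^{-1}k)}\,dk
$$
is injective if $\lambda$ is dominant, see \cite{He}.

\begin{Thm}[Oshima--Matsuki \cite{OM}]\label{Thm OM}
Let $f\neq0$ be a $K$-finite square integrable joint eigenfunction of $\D(X)$. Then $f^d=\cP T$, where $\lambda\in\fb^*$ is real and strictly dominant, and $T\in I(\lambda)$ is $H^d$-finite and supported on the union of the closed $H^d$-orbits.
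\end{Thm}

In \cite{OM}, $T$ is a hyperfunction. It is a distribution by \cite{BS1}, because $f$ is bounded \cite{B} and hence $f^d$ grows at most exponentially. Since $\lambda$ is real, so are the exponents of $f$.

We write $\cS(f)$ for the union of the closed orbits that meet $\supp T$. The elements $\mu=w\lambda$ with $O_w\subseteq\cS(f)$ are called the \emph{parameters} of $f$. The parameters of a finite sum of such eigenfunctions are those of its eigencomponents.

\subsection{Positions}

For $Y\in\fp^d$ let $P_Y=L_YN_Y$ be the parabolic subgroup of $G^d$ defined by the non-negative eigenvalues of $\ad(Y)$, where $L_Y$ is the centralizer of $Y$. By the Bruhat decomposition each $\xi\in\cB$ can be written as $nkP^d$ with $n\in N_Y$, $k\in K^d$ and $\Ad(k)^{-1}Y\in\fb$. We call
$$
Y(\xi):=-\Ad(k)^{-1}Y=\lim_{t\to\infty}t^{-1}\cH\big(\exp(-tY)g\big)\qquad(\xi=gP^d)
$$
the \emph{position} of $Y$ at $\xi$. The level sets of $\xi\mapsto Y(\xi)$ are the $P_Y$-orbits.

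Let $\Gamma\subseteq\fb$ be the cone spanned by the positive coroots. The point $\xi$ lies in the open chart $k\bar NP^d$. Since $\cH(\bar N)\subseteq\Gamma$,
\begin{equation}\label{eq chart}
Y(\xi')\in-\Ad(k)^{-1}Y+\Gamma\qquad(\xi'\in k\bar NP^d).
\end{equation}
Thus for strictly dominant $\lambda$ the function $\xi\mapsto\lambda(Y(\xi))$ is lower semicontinuous, and it is strictly smaller on the boundary of a $P_Y$-orbit than on the orbit.

\begin{Lemma}\label{Lemma positions}
Let $w\in W$ and let $\mathcal Y_w=\{Y(\xi):Y\in\fp\cap\fq,\ \xi\in O_w\}$.
\begin{enumerate}[(i)]
\item $\mathcal Y_w\subseteq\Gamma$.
\item If $\alpha$ is simple and $w\alpha\notin\Sigma_n$, then $s_\alpha\mathcal Y_w=\mathcal Y_w$.
\item If $\alpha$ is positive and $w\alpha\in\Sigma_n$, then $\alpha^\vee\in\mathcal Y_w$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $\xi=kP^d$ with $k\in(K\cap H)w$. Then $\Ad(k)\fb\subseteq\fh^d$ is orthogonal to $Y$. For dominant $\chi\in\fb^*$ the Busemann function $t\mapsto\chi\big(\cH(\exp(-tY)k)\big)$ is therefore convex with derivative $0$ at $t=0$. Its slope at infinity is non-negative, which proves (i).

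In (ii) the spaces $\Ad(k)\fg^d_{\pm\alpha}$ lie in $\fh^d$. Hence $O_w$ contains the whole sphere $kP_\alpha/P^d$, where $P_\alpha=P^d\cup P^ds_\alpha P^d$. By the Bruhat decomposition, the positions of $Y$ on this sphere are $Y(\xi)$ and $s_\alpha Y(\xi)$.

In (iii) there is a non-zero $E\in\fg^d_{w\alpha}$ with $\theta E=-E$. After scaling, $E$ and $-\sigma E$ belong to an $\mathfrak{sl}_2$-triple with neutral element $w\alpha^\vee$. The element $Y=E-\sigma E$ lies in $\fp\cap\fq$, and its position at $wP^d$ is $\pm\alpha^\vee$. By (i) the sign is $+$.
\end{proof}

\section{Decay of the discrete series}\label{Section decay}

\subsection{Main theorem}

Let $f$ and $\lambda$ be as in Theorem \ref{Thm OM}, and define
$$
d(Y):=\min_{\xi\in\cS(f)}\lambda\big(Y(\xi)\big)\qquad(Y\in\fp\cap\fq).
$$

\begin{Thm}\label{Thm decay}\quad
\begin{enumerate}[(i)]
\item There exists a $C>0$ such that $|f(k\exp Y)|\le Ce^{-\vr_G(Y)-d(Y)}$ for all $k\in K$ and $Y\in\fa_\fq$.
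\item For every $Y\in\fa_\fq\setminus\{0\}$ and every non-empty open subset $V\subseteq\fa_\fq$,
$$
\limsup_{t\to\infty}\ e^{t(\vr_G(Y)+d(Y))}\sup_{k\in K,\,Z\in V}\big|f\big(k\exp(tY+Z)\big)\big|>0 .
$$
\item Let $\vr$ be a $K^d$-invariant function on $\fp^d$ whose restriction to $\fb$ is a norm. Then
$$
\min_{Y\in\fa_\fq\setminus\{0\}}\frac{d(Y)}{\vr(Y)}
=\min\Big\{\frac{|\mu(\beta^\vee)|}{\vr(\beta^\vee)}:\ \mu\text{ a parameter of }f,\ \beta\in\Sigma_n\Big\}.
$$
\end{enumerate}
\end{Thm}

Before proving the theorem we draw two conclusions.

\begin{Cor}\label{Cor exponents}
For $Y$ in the closure of a chamber $\fc$, the maximum of $\eta(Y)$ over the exponents $\eta$ of $f$ on $\fc$ equals $-d(Y)$.
\end{Cor}

\begin{proof}
Comparing the expansion with (i) along generic rays gives $\eta\le-d$ on a dense subset of $\fc$. We shall see that $d$ is continuous, so this holds on the closure. Equality for some $\eta$ follows from (ii), with $V$ relatively compact in $\fc$.
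\end{proof}

\begin{Cor}\label{Cor Lp}
The function $f$ belongs to $L^p(X)$ if and only if each of its parameters $\mu$ satisfies
$$
|\mu(\beta^\vee)|>\Big(\frac2p-1\Big)\cdot\frac12\sum_{\alpha>0}m_\alpha|\alpha(\beta^\vee)|\qquad(\beta\in\Sigma_n).
$$
\end{Cor}

\begin{proof}
By (iii) the condition says that $d\ge(\gamma+\epsilon)\vr_G$ for some $\epsilon>0$. It is sufficient by (i) and (\ref{eq sufficient}). A $K$-finite and $\cZ(\fg)$-finite element of $L^p(X)$ is a smooth vector, so the condition is necessary by (ii) and (\ref{eq Sobolev}).
\end{proof}

\begin{Rem}
In the group case $m_\alpha=2$ and $\mu$ is twice the Harish-Chandra parameter. The corollary is then the criterion of \cite{TV,HS,Mi}.
\end{Rem}

\subsection{Some estimates}

Part (i) of the next lemma is the wave front lemma of \cite{EM}.

\begin{Lemma}\label{Lemma geometry}
The following statements hold uniformly in $Y\in\fa_\fq$.
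\begin{enumerate}[(i)]
\item If $g\in G^d$ is within a small distance $\epsilon$ of $e$, then $g\exp Y=h\exp(Y)y$ with $h\in H^d$ and $y\in G^d$ within distance $C\epsilon$ of $e$.
\item A point $x$ within distance $r$ of $\exp(Y)o$ can be written as $h\exp(Z)o$, with $Z\in\fa_\fq$, $\|Z-Y\|\le r$, $h\in H^d$ and $\mathrm{dist}(ho,o)\le r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have $\fg^d=\fh^d+\mathrm{Lie}(P_Y)$, and only finitely many groups $P_Y$ occur. Write $g=h\exp E$ with $E\in\mathrm{Lie}(P_Y)$ small. As $\Ad(\exp(-Y))$ does not increase the norm of $E$, (i) follows.

A shortest geodesic from $\exp(Y)o$ to the closed orbit $H^dx$ is perpendicular to all $H^d$-orbits that it meets. The normal space to the orbit at $\exp(Y)o$ corresponds to the centralizer of $Y$ in $\fp\cap\fq$. After conjugation by $Z_{K\cap H}(Y)$ the geodesic therefore ends at $\exp(Z)o$, with $Z$ as in (ii). Finally, $ho$ and $o$ are the nearest point projections of $x$ and $\exp(Y)o$ to $H^do$, and this projection does not increase distances.
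\end{proof}

Given $Y'\in\fb$, let $\bar N_+$, $\bar N_0$ and $\bar N_-$ be the subgroups of $\bar N$ that correspond to the roots $-\beta<0$ with $\beta(Y')>0$, $\beta(Y')=0$ and $\beta(Y')<0$, respectively.

\begin{Lemma}\label{Lemma Poisson}
Let $\lambda$ be strictly dominant and let $S\in I(\lambda)$ be smooth.
\begin{enumerate}[(i)]
\item Let $k\in K^d$ and assume that $\supp S\subseteq k\bar NP^d$. Then
$$
|\cP S(\exp Y)|\le Ce^{-\vr_G(Y)-\lambda(Y')}\qquad\big(Y'\in\fb,\ Y=-\Ad(k)Y'\big).
$$
\item Let $Y\in\fp^d$ and $d\in\R$, and assume that $\lambda(Y(\xi))\ge d$ on $\supp S$. Assume further that
$\cP S(\exp(tY)y)=o\big(e^{-t(\vr_G(Y)+d)}\big)$ for all $y$ in a non-empty open subset of $L_Y$. Then
$$
\int_{\bar N_+}S(kn)\,dn=0
$$
for every $k\in K^d$ such that $Y':=-\Ad(k)^{-1}Y$ lies in $\fb$ and $\lambda(Y')=d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $b=\exp Y'$. In the situation of (i),
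$$
\cP S(\exp Y)=b^{-\lambda-\rho}\int_{\bar N}S(k\bar n)\,e^{-(\lambda+\rho)\cH(b\bar nb^{-1})}\,d\bar n .
$$
We substitute $\bar n=n_+n_0b^{-1}n_-b$. The Jacobian multiplied by $b^{-\rho}$ is $e^{-\vr_G(Y)}$. Hence $e^{\vr_G(Y)+\lambda(Y')}\cP S(\exp Y)$ equals
\begin{equation}\label{eq rescaled}
\iiint S(kn_+n_0b^{-1}n_-b)\,e^{-(\lambda+\rho)\cH(bn_+b^{-1}n_0n_-)}\,dn_+\,dn_0\,dn_- .
\end{equation}
On the support of the integrand, $n_+$, $bn_+b^{-1}$ and $n_0$ are bounded uniformly in $Y'$. The integrand is thus dominated there by a multiple of $e^{-(\lambda+\rho)\cH(n_-)}$, which is integrable over $\bar N_-$ by the Gindikin--Karpelevich formula. This proves (i).

Now let $Y$ be as in (ii). Let $k$ and $Y'$ satisfy $\lambda(Y')=d$, and put $L'=k^{-1}L_Yk$. The orbit $P_YkP^d$ meets $\supp S$ in a compact set, because $\lambda(Y(\xi))<d$ on its boundary. So we may define
$$
AS(l)=\int_{\bar N_+}S(kln)\,dn,\qquad
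J(l)=\int_{\bar N_-}e^{-(\lambda+\rho)\cH(ln)}\,dn\qquad(l\in L').
$$
Each of these is an integral over $U/(U\cap N)$, where $U$ is the unipotent radical of a parabolic subgroup with Levi factor $L'$. Hence both functions are right invariant under $M^d(N\cap L')$. Let $\rho_0$ be the half sum of the positive roots of $L'$, and $\delta$ the half sum of all roots that are positive on $Y'$. Under $\exp\fb$ the function $AS$ transforms by $\lambda+\delta-\rho_0$, and $J$ transforms by $-\lambda-\delta-\rho_0$. Moreover, $J$ is positive and left $K^d\cap L'$-invariant.

Assume for a moment that $S$ is supported in $k\bar NP^d$, and replace $Y$ by $tY$ in (\ref{eq rescaled}). By dominated convergence the limit for $t\to\infty$ is
$$
\int_{\bar N_0}AS(n_0)J(n_0)\,dn_0=c_{Y'}\int_{K^d\cap L'}AS(\kappa)\,d\kappa,\qquad c_{Y'}>0 .
$$
The right-hand side depends only on $Y'$, and not on the choice of $k$. A general $S$ is decomposed by a partition of unity into pieces supported in charts with $\lambda(Y')\ge d$. By (i), a chart with $\lambda(Y')>d$ does not contribute to the limit. By (\ref{eq chart}), a chart meets no orbit on which $\lambda(Y(\xi))=d$ other than that of its center. Applying this to the translates $S(y\dotvar)$ we obtain
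$$
\lim_{t\to\infty}e^{t(\vr_G(Y)+d)}\,\cP S(\exp(tY)y)=\sum_{Y':\,\lambda(Y')=d}c_{Y'}\Phi_{Y'}(y)\qquad(y\in L_Y),
$$
where $\Phi_{Y'}(klk^{-1})$ is the Poisson transform of $AS$ for the group $L'$.

By assumption and analyticity the sum vanishes on $L_Y$. The function $\Phi_{Y'}$ is a joint eigenfunction on $L_Y/(L_Y\cap K^d)$ with parameter $k\lambda+k\delta$, and $k\delta$ does not depend on $Y'$. Since $\lambda$ is regular, the elements $k\lambda$ that belong to different $Y'$ are not conjugate under $L_Y\cap K^d$. Hence each $\Phi_{Y'}$ vanishes. The parameter $\lambda+\delta$ is dominant for $L'$, so $AS=0$.
\end{proof}

\subsection{A support theorem}

For $u\in W$ put $N_u=N\cap u\bar Nu^{-1}$. We write $<$ for the Bruhat order.

\begin{Lemma}\label{Lemma support}
Let $\lambda$ be strictly dominant, let $u\in W$, and let $\Omega\subseteq G^d$ be open and right $P^d$-invariant. Let $S\in I(\lambda)$ be smooth and zero on $\Omega vP^d$ for all $v<u$. If
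$$
A_uS(g):=\int_{N_u}S(gnu)\,dn=0\qquad(g\in\Omega),
$$
then $S$ vanishes on $\Omega uP^d$.
\end{Lemma}

\begin{proof}
The first assumption implies that the integrand is compactly supported. For $u=e$ there is nothing to prove.

Suppose first that $G^d$ has real rank $1$ and that $u=s_\alpha$. We identify $\lambda$ and $\rho$ with numbers by taking $\alpha$ as the unit, and write $r=b^{-\alpha}$ for $b\in\exp\fb$. For $g\in\Omega$,
$$
\cP S(gb)=r^{\lambda+\rho}\int_NS(gnu)\,e^{-(\lambda+\rho)\cH(b^{-1}nbu)}\,dn
=r^{\lambda+\rho}\sum_{j\ge0}\psi_j(g)r^j .
$$
The series converges for small $r$, since $b^{-1}nb$ is polynomial in $r$ and $n$ stays in a compact set. We have $\psi_0=A_uS=0$. In the coordinates $(\bar n,r)\mapsto g\bar nbo$, the Laplacian is a multiple of
$$
(r\partial_r)^2-2\rho\,r\partial_r+r^2D_1+r^4D_2,
$$
with differential operators $D_1$, $D_2$ on $\bar N$. The eigenvalue equation for $\cP S$ reads
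$j(j+2\lambda)\psi_j=-D_1\psi_{j-2}-D_2\psi_{j-4}$. Hence all $\psi_j$ vanish. If $\Omega\ne\emptyset$, then $\cP S=0$ by analyticity, and therefore $S=0$.

In general we use induction on the length of $u$. Write $u=s_\alpha u'$ with $\alpha$ simple and $u'<u$, and put $\Omega'=\Omega P_\alpha$. If $v<u'$, then both $v$ and $s_\alpha v$ are smaller than $u$, so $S$ vanishes on $\Omega'vP^d$. Thus $S':=A_{u'}S$ is defined and smooth on $\Omega'$, and it transforms under $P^d$ like an element of $I(u'\lambda)$. It vanishes on $\Omega$, because $u'<u$. Moreover $A_{s_\alpha}S'=A_uS=0$ on $\Omega$, and $u'\lambda(\alpha^\vee)>0$. We apply the rank $1$ case to the restriction of $S'$ to $gP_\alpha$ for each $g\in\Omega$, and find that $S'=0$ on $\Omega'$. By induction $S$ vanishes on $\Omega'u'P^d$, which contains $\Omega uP^d$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm decay}}

Choose a basis of the span of the $K$-translates of $f$, orthonormal for a $K$-invariant inner product. Let $\Psi$ be the vector-valued function on $G^d/K^d$ formed by the duals of the basis elements. Then $\Psi(hx)=\pi(h)\Psi(x)$ for a representation $\pi$ of $H^d$, and $\Psi=\cP T$ for a vector-valued distribution $T$ with support $\cS:=\cS(f)$. The function $m(Y):=\|\Psi(\exp Y)\|$ on $\fa_\fq$ is bounded, and it is comparable to $\sup_k|f(k\exp Y)|$. For $\varphi\in C_c^\infty(G^d)$ we put
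$$
\Psi_\varphi=\int\varphi(g)\Psi(g\dotvar)\,dg=\cP T_\varphi,\qquad T_\varphi=\int\varphi(g)T(g\dotvar)\,dg .
$$
The function $T_\varphi$ is smooth. Its support is close to $\cS$ if that of $\varphi$ is close to $e$.

\medskip\noindent\emph{Proof of (i).}
Let $\fc$ be a closed chamber of $\fa_\fq$. The groups $P_Y$ with $Y\in\fc$ contain a common minimal parabolic subgroup that contains $\exp\fa_\fq$. By its Bruhat decomposition, every $\xi\in\cS$ lies in a chart $k\bar NP^d$ such that $Y(\xi)=-\Ad(k)^{-1}Y$ for all $Y\in\fc$, and finitely many $k$ suffice. In particular $\omega:=\vr_G+d$ is a Lipschitz function on $\fa_\fq$, say with constant $\ell$. A partition of unity and Lemma \ref{Lemma Poisson}(i) give
$$
\|\Psi_\varphi(\exp Y)\|\le C_\varphi e^{-\omega(Y)}\qquad(Y\in\fa_\fq)
$$
whenever the support of $\varphi$ is close enough to $e$.

Let $\varphi\ge0$ have integral $1$ and support within distance $\epsilon$ of $e$. As $\Psi$ is an eigenfunction of the Laplacian, its gradient on a ball of radius $1$ is bounded by a fixed multiple of its supremum on the concentric ball of radius $2$. Lemma \ref{Lemma geometry} now bounds $\Psi_\varphi-\Psi$ at $\exp Y$, and yields
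$$
m(Y)\le C_\varphi e^{-\omega(Y)}+C_0\,\epsilon\sup_{\|Z-Y\|\le2}m(Z),
$$
with $C_0$ independent of $\epsilon$ and $Y$. Choose $\epsilon$ so that $C_0\epsilon e^{2\ell}\le\frac12$. Since $m$ is bounded, iteration gives $m\le2C_\varphi e^{-\omega}$.

\medskip\noindent\emph{Proof of (ii).}
Assume that the limit superior is $0$, and let $Z_0\in V$. By Lemma \ref{Lemma geometry},
$$
\Psi_\varphi(\exp(tY)y)=o\big(e^{-t\omega(Y)}\big)
$$
for all $y\in L_Y$ near $\exp Z_0$ and all $\varphi$ supported near $e$. Choose $\xi\in\cS$ with $\lambda(Y(\xi))=d(Y)$, and $k\in K^d$ with $\xi\in N_YkP^d=k\bar N_+P^d$ and $Y(\xi)=-\Ad(k)^{-1}Y$. There is a $u\in W$ with $\bar N_+=u^{-1}N_uu$. Put $g_0=ku^{-1}$. Lemma \ref{Lemma Poisson}(ii), applied to small translates of $T_\varphi$, shows that $A_uT_\varphi=0$ near $g_0$.

The set $g_0P^duP^d=N_YkP^d$ is closed in its $P_Y$-orbit. Hence $\lambda(Y(\dotvar))<d(Y)$ on its boundary $\bigcup_{v<u}g_0P^dvP^d$, and this boundary is disjoint from $\cS$. Lemma \ref{Lemma support} therefore applies to $T_\varphi$, with a neighborhood $\Omega$ of $g_0P^d$ that is independent of $\varphi$. All $T_\varphi$, and hence $T$, vanish on a fixed neighborhood of $\xi$. This contradicts $\xi\in\cS$.

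\medskip\noindent\emph{Proof of (iii).}
Let $c$ be the minimum on the right-hand side. The function $d$ is $K\cap H$-invariant and $\vr(Y(\xi))=\vr(Y)$. By Lemma \ref{Lemma positions}(iii) the left-hand side is thus at most $c$. It remains to prove that $\lambda(Y')\ge c\,\vr(Y')$ for $O_w\subseteq\cS$ and $Y'\in\mathcal Y_w$.

Let $I$ be the set of simple roots $\alpha$ with $w\alpha\notin\Sigma_n$, and let $W_I$ be the group generated by their reflections. By Lemma \ref{Lemma positions}(ii) we may replace $Y'$ by its $W_I$-conjugate on which all roots in $I$ are non-positive. This preserves $\vr(Y')$ and does not increase $\lambda(Y')$. By Lemma \ref{Lemma positions}(i) we have $Y'=\sum c_\alpha\alpha^\vee$, a sum over the simple roots with $c_\alpha\ge0$. Put
$$
Z=\sum_{\alpha\notin I}c_\alpha\alpha^\vee .
$$
Both $-Z$ and $-Y'$ are dominant for $I$, and $(-Z)-(-Y')$ is a non-negative combination of the coroots of $I$. Hence $Y'$ lies in the convex hull of $W_IZ$, and
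$$
c\,\vr(Y')\le c\,\vr(Z)\le\sum_{\alpha\notin I}c_\alpha\,c\,\vr(\alpha^\vee)\le\lambda(Z)\le\lambda(Y').
$$
This completes the proof of the theorem. \qed

\section{Subseries}\label{Section subseries}

In this section $H$ is any open subgroup of $G^\sigma$, and no rank condition is imposed.

\subsection{The Plancherel decomposition and $L^p$-functions}

We follow \cite{BS4}. Fix an open chamber $A^+\subseteq\exp\fa_\fq$ with simple roots $\Delta$. Let $W_\fq$ be the Weyl group of $\fa_\fq$, and $\cW\subseteq N_K(\fa_\fq)$ a set of representatives for $W_\fq/W_{K\cap H}$. Let $\tau$ be an irreducible unitary representation of $K$. A smooth $\tau$-spherical function $f$ on $X$ is determined by the functions $a\mapsto f(aw)$ on $A^+$, with $w\in\cW$. By its exponents we mean those of all these functions.

For $F\subseteq\Delta$ let $P_F=M_FA_FN_F$ be the standard $\sigma$-parabolic subgroup. Let $\fa_F\subseteq\fa_\fq$ be the common kernel of $F$, let $\fa^F$ be its orthocomplement, and put $W^F=\{s\in W_\fq:sF>0\}$. For $v$ in a set of representatives of $W_F\backslash W_\fq/W_{K\cap H}$ let $X_{F,v}=M_F/(M_F\cap vHv^{-1})$. Let $\cA_F$ be the direct sum over $v$ of the spaces of square integrable, $\D(X_{F,v})$-finite, $\tau$-spherical functions on $X_{F,v}$. This space is finite dimensional.

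The normalized Eisenstein integral $E^\circ_F(\nu)\psi$, for $\psi\in\cA_F$, is meromorphic in $\nu\in\fa_{F,\C}^*$ and regular on $i\fa_F^*$. The wave packet transform
$$
\cJ_F\phi=\int_{i\fa_F^*}E^\circ_F(\nu)\phi(\nu)\,d\nu
$$
is bounded from $L^2(i\fa_F^*)\otimes\cA_F$ to $L^2(X,\tau)$. Its adjoint is the Fourier transform $\cF_F$. The Plancherel theorem \cite{D2,BS4} decomposes $L^2(X)$ into closed invariant subspaces $L^2_F(X)$, one for each association class of $F$. A positive multiple of $\cJ_F\cF_F$ is the orthogonal projection onto $L^2_F(X,\tau)$.

Let $M_F^s$ be the analytic subgroup with Lie algebra $[\fm_F,\fm_F]$. Since $M_F=(K\cap M_F)M_F^s$, an element $\psi\in\cA_F$ is determined by its pull-backs to the spaces $M_F^s/(M_F^s\cap vHv^{-1})_e$. The coordinates of these pull-backs have parameters in the sense of Section \ref{Subsection dual}.

\begin{Defi}
We write $\cA_F^p$ for the subspace of all $\psi\in\cA_F$ such that each of these parameters $\mu$ satisfies
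$$
|\mu(\beta^\vee)|>\gamma\,\vr_G(\beta^\vee)
$$
for every noncompact root $\beta$ of the corresponding symmetric space of $M_F^s$.
\end{Defi}

\begin{Thm}\label{Thm subseries}
Let $F\subseteq\Delta$.
\begin{enumerate}[(i)]
\item If $\psi\in\cA_F^p$, then there exists a non-zero polynomial $q_0$ on $\fa_{F,\C}^*$ such that
$\cJ_F\big(q_0\,q_1\,e^{\langle\nu,\nu\rangle}\psi\big)\in L^p(X,\tau)$ for every polynomial $q_1$.
\item If $f\in L^2_F(X,\tau)\cap L^p(X,\tau)$, then $\cF_Ff(\nu)\in\cA_F^p$ for almost all $\nu$.
\end{enumerate}
Consequently, $L^2_F(X,\tau)\cap L^p(X,\tau)$ and $\cJ_F\big(L^2(i\fa_F^*)\otimes\cA_F^p\big)$ have the same closure in $L^2(X,\tau)$.
\end{Thm}

The last assertion follows from (i) and (ii), because the functions $q_0q_1e^{\langle\nu,\nu\rangle}$ are dense in $L^2(i\fa_F^*)$. The rest of this section is devoted to (i) and (ii).

We apply Corollary \ref{Cor exponents} and Theorem \ref{Thm decay}(iii) to $M_F^s$, with $\vr=\vr_G$. The eigencomponents of $\psi$ are obtained from $\psi$ by invariant differential operators. Hence $\psi\in\cA_F^p$ if and only if every exponent $\eta$ of $\psi$ satisfies
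\begin{equation}\label{eq good}
\eta(Z)<-\gamma\,\vr_G(Z)\qquad\text{for all non-zero $F$-dominant $Z\in\fa^F$.}
\end{equation}

The spaces $\cA_F$ and $\cA_F^p$ are sums of eigenspaces for $\cZ(\fm_F)$. The infinitesimal characters $\Lambda$ that occur are real and orthogonal to $\fa_F$. If $\psi$ belongs to $\Lambda$, then $E^\circ_F(\nu)\psi$ has infinitesimal character $\Lambda+\nu$. We use two more facts from \cite{BS4}.
\begin{enumerate}[(a)]
\item For every $R>0$ there are $r>0$ and a non-zero polynomial $q$ such that $qE^\circ_F$ is holomorphic for $\|\Re\nu\|\le R$ and satisfies there, for each $D\in\cU(\fg)$, an estimate
$$
\|q(\nu)L_DE^\circ_F(\nu)(aw)\|\le C(1+\|\nu\|)^ne^{r\|\log a\|}\qquad(a\in\exp\fa_\fq,\ w\in\cW).
$$
On $i\fa_F^*$ the estimate holds with $q=1$.
\item The function $\nu\mapsto E^\circ_F(\nu)\cF_Ff(\nu)$ is invariant under the normalizer of $\fa_F$ in $W_\fq$.
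\end{enumerate}

\subsection{Exponents of Eisenstein integrals}

On $KA^+\cW H$ the Eisenstein integral for $F=\emptyset$ has the expansion
$$
E^\circ_\emptyset(\chi)=\sum_{s\in W_\fq}E_+(s\chi)\,C^\circ(s:\chi),
$$
see \cite{BS2}. Here $E_+(\chi)c$, for $c\in\cA_\emptyset$, is the Harish-Chandra series with exponents in $\chi-\N\Delta$ and leading coefficient $c$. If $c$ is an eigenvector of the Casimir operator of $M_\emptyset$, then $E_+(\chi)c$ is an eigenfunction of the Casimir operator of $G$, with eigenvalue $\langle\chi,\chi\rangle$ plus a constant depending on $c$. The function $C^\circ(s:\chi)$ and its inverse are singular only along hyperplanes $\langle\chi,\alpha\rangle=\mathrm{const}$ with $\alpha>0$ and $s\alpha<0$. We write $E_+^F$ for the analogous series on the spaces $X_{F,v}$, taken together; its coefficient space is again $\cA_\emptyset$.

A Laurent functional at a point acts on meromorphic germs with poles along root hyperplanes, by clearing the poles and evaluating a derivative. Every functional of finite order on holomorphic germs extends to a Laurent functional. The construction of $E^\circ_F$ in \cite{BS4} and the induction of relations in \cite[Section 16]{BS3} give the following. Let $\psi\in\cA_F$, and suppose that $\psi=\sum_\eta\cL_\eta[E^F_+]$ on the open chambers, where the $\cL_\eta$ are $\cA_\emptyset$-valued Laurent functionals at finitely many points $\eta\in(\fa^F)^*$. Then
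\begin{equation}\label{eq induction}
E^\circ_F(\nu)\psi=\sum_{s\in W^F}\sum_\eta\cL_\eta\big[E_+\big(s(\nu+\dotvar)\big)\,C^\circ(s:\nu+\dotvar)\big]
\end{equation}
on $KA^+\cW H$, as meromorphic functions of $\nu$. The functionals may be applied to the series term by term.

\begin{Lemma}\label{Lemma exponents}
There are a null set in $i\fa_F^*$ and a countable set $\cE$ of pairs $(Y,e)$, with $Y\in\fa_\fq\setminus\{0\}$ dominant and $e\ge-\gamma\vr_G(Y)$, with the following properties. Let $\psi\in\cA_F$ be an eigenvector of $\cZ(\fm_F)$, and let $\nu\in i\fa_F^*$ lie outside the null set.
\begin{enumerate}[(i)]
\item The exponents of $E^\circ_F(\nu)\psi$ lie in $\bigcup_{s\in W^F}s(\nu+S_\psi)-\N\Delta$. Here $S_\psi$ is a finite set, independent of $\nu$, and each of its elements lies in $\eta-\N F$ for some exponent $\eta$ of $\psi$.
\item If $\psi\notin\cA_F^p$, then for some $(Y,e)\in\cE$ an exponent of $E^\circ_F(\nu)\psi$ takes the value $e$ at $Y$.
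\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\eta$ be an exponent of $\psi$ that is maximal for the order defined by $\N F$. By the Casimir equation, its coefficient takes values in the eigenspace of $\cA_\emptyset$ on which $E_+^F(\eta)$ has the same Casimir eigenvalue as $\psi$. Choose a Laurent functional $\cL_\eta$ with values in this eigenspace such that $\cL_\eta[E_+^F]$ has the same $\eta$-term as $\psi$. The difference $\psi-\cL_\eta[E_+^F]$ is a generalized Casimir eigenfunction with the same eigenvalue, so we can repeat the step.

No point is chosen twice. The chosen points lie in finitely many translates of $-\N F$ and on finitely many spheres, so the process stops. We obtain $\psi=\sum_{\eta\in S_\psi}\cL_\eta[E_+^F]$, where each $\cL_\eta$ is non-zero on holomorphic germs. Now (i) follows from (\ref{eq induction}). All sets $S_\psi$ are contained in one countable set, so the null set can be chosen independently of $\psi$.

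If $\psi\notin\cA_F^p$, then (\ref{eq good}) fails for some $\eta\in S_\psi$ and some $Z$. We may take $Z$ from a fixed countable set. Choose $s\in W^F$ such that $Y=sZ$ is dominant. Among the $\eta\in S_\psi$ with $\eta(Z)\ge-\gamma\vr_G(Z)$, choose one for which $s\eta$ is maximal for the order defined by $\N\Delta$. Then $s\eta\notin s\eta'-\N\Delta$ for all other $\eta'\in S_\psi$. For generic $\nu$, the other elements of $W^F$ contribute exponents whose imaginary part differs from $s\nu$. The coefficient of the exponent $s(\nu+\eta)$ in (\ref{eq induction}) is therefore
$$
\cL_\eta\big[a^{s(\dotvar-\eta)}\,C^\circ(s:\nu+\dotvar)\big].
$$
Since $sF>0$, the function $C^\circ(s:\nu+\dotvar)$ is holomorphic and invertible at $\eta$ for generic $\nu$. Hence the coefficient is a non-zero polynomial in $\log a$. The value of $s(\nu+\eta)$ at $Y$ is $e:=\eta(Z)$.
\end{proof}

\subsection{A differential equation along rays}

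Fix a non-zero dominant $Y\in\fa_\fq$. Let $\psi\in\cA_F$ have infinitesimal character $\Lambda$, and let $q$ be as in (a). For $t\ge0$, $a\in\overline{A^+}$ and $w\in\cW$ we consider
$$
\phi(\nu,t)=q(\nu)\big(E^\circ_F(\nu)\psi\big)\big(\exp(tY)aw\big).
$$
For $\Pi\in\cZ(\fg)[z]$ we define $\Pi_{\Lambda+\nu}\in\C[z]$ by replacing each coefficient with the scalar by which it acts on $E^\circ_F(\nu)\psi$.

\begin{Lemma}\label{Lemma ODE}
For all $R\ge0$ and $n_0>0$ there is a monic $\Pi\in\cZ(\fg)[z]$ such that for every $j\ge0$
$$
\big\|\partial_t^j\,\Pi_{\Lambda+\nu}(\partial_t)\phi(\nu,t)\big\|\le C(1+\|\nu\|)^ne^{-n_0t}e^{r\|\log a\|}\qquad(\|\Re\nu\|\le R).
$$
The roots of $\Pi_{\Lambda+\nu}$ have the form $\kappa(\nu)-c$, where $c\ge0$ and $\kappa$ belongs to a finite set of real affine functions that is independent of $R$ and $n_0$.
\end{Lemma}

\begin{proof}
After replacing $H$ by $wHw^{-1}$ we may assume that $w=e$. Let $\fn$ be the sum of the root spaces $\fg_\alpha$ with $\alpha(Y)>0$. Consider the product of the factors $z+\vr_G(Y)+uY$, where $u$ runs over the Weyl group of a Cartan subalgebra of $\fg_\C$ containing $\fa_\fq$. Through the Harish-Chandra isomorphism this product defines a monic $\Pi^0\in\cZ(\fg)[z]$ with $\Pi^0(-Y)\in\fn\,\cU(\fg)$. If $D\in\fn^i$ has $\ad(Y)$-weight $c$, then
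$$
\Pi^0(c-Y)D=D\,\Pi^0(-Y)\in\fn^{i+1}\cU(\fg).
$$
For every $l$, a suitable product $\Pi$ of polynomials $\Pi^0(z+c)$ with $c\ge0$ therefore satisfies $Y^j\Pi(-Y)\in\fn^l\cU(\fg)$ for all $j$. Its roots are as stated.

Let $x=\exp(tY)a$ and $E\in\fg_\alpha\subseteq\fn$. Since $E+\sigma E\in\fh$, every smooth function $f$ on $X$ satisfies
$L_Ef(x)=-x^{-2\alpha}L_{\sigma E}f(x)$, and $x^{-2\alpha}\le e^{-2\alpha(Y)t}$. An element $D\in\cU(\fg)$ of weight $c>0$ is a sum of terms $ED'$, and $\sigma(E)D'$ has weight $c-2\alpha(Y)$. By induction on the weight,
$$
|L_Df(x)|\le e^{-ct}\sum_i|L_{D_i}f(x)|
$$
for finitely many $D_i\in\cU(\fg)$ that depend only on $D$ and $Y$. We apply this to $D\in\fn^l$ and to derivatives of $qE^\circ_F\psi$. For $l$ large the estimate follows from (a).
\end{proof}

We shall use two elementary facts about a function $\phi$ on $[0,\infty)$ with $(\partial_t-\kappa)^m\phi=O(e^{-n_0t})$. If $\Re\kappa\le-n_0$, integration from $0$ gives
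\begin{equation}\label{eq small}
\phi(t)=O\big((1+t)^me^{-n_0t}\big).
\end{equation}
If $\Re\kappa>-n_0$, integration from $\infty$ gives
\begin{equation}\label{eq large}
\phi(t)=e^{\kappa t}c(t)+O(e^{-n_0t}),\qquad c\text{ a polynomial of degree}<m .
\end{equation}
The implied constants and the coefficients of $c$ are bounded linearly in terms of the initial values of $\phi$ and the constant in the hypothesis.

\subsection{Proof of Theorem \ref{Thm subseries}}

\noindent\emph{Proof of (i).}
We may assume that $\psi$ has an infinitesimal character $\Lambda$. Fix a non-zero dominant $Y$. The value of $s(\nu+\eta)$ at $Y$ is independent of $\nu$ exactly when $s^{-1}Y\in\fa^F$. For $s\in W^F$ the element $s^{-1}Y$ is $F$-dominant. By (\ref{eq good}) and Lemma \ref{Lemma exponents}(i) there is thus an $\epsilon>0$ with the following property, where
$$
n_0:=(1+\gamma+\epsilon)\vr_G(Y).
$$
If $\kappa>-n_0$ is a constant and $a\in A^+$, then for almost all $\nu\in i\fa_F^*$ the expansion of $\phi(\nu,t)$ for $t\to\infty$ has no term with exponential $e^{\kappa t}$.

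Choose $R$ so large that every non-constant function in the finite set of Lemma \ref{Lemma ODE} is at most $-n_0$ at some real point of norm at most $R$. Let $\Pi$ be given by that lemma, and write $\Pi_{\Lambda+\nu}(z)=\prod_i(z-\kappa_i(\nu))^{m_i}$ with distinct affine functions $\kappa_i$. By partial fractions there are polynomials $B_i(\nu,z)$ and a non-zero polynomial $\delta(\nu)$ with
$$
\delta(\nu)=\sum_iB_i(\nu,z)\prod_{j\ne i}(z-\kappa_j(\nu))^{m_j}.
$$
Substituting $z=\partial_t$ we get $\delta\phi=\sum_i\phi_i$. Each $\phi_i$ is holomorphic in $\nu$, and $(\partial_t-\kappa_i(\nu))^{m_i}\phi_i$ satisfies the estimate in Lemma \ref{Lemma ODE}. We estimate
$$
\int_{i\fa_F^*}q_1(\nu)e^{\langle\nu,\nu\rangle}\phi_i(\nu,t)\,d\nu
$$
in three cases.
\begin{itemize}
\item If $\kappa_i$ is not constant, we shift the contour until $\Re\kappa_i\le-n_0$ and use (\ref{eq small}).
\item If $\kappa_i$ is a constant $\le-n_0$, we use (\ref{eq small}) directly.
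\item If $\kappa_i$ is a constant $>-n_0$, we use (\ref{eq large}). By the choice of $\epsilon$ the polynomial $c$ vanishes for almost all $\nu$ when $a\in A^+$. The resulting bound extends to $\overline{A^+}$ by continuity.
\end{itemize}
It follows that $f=\cJ_F\big(q\,\delta\,q_1e^{\langle\nu,\nu\rangle}\psi\big)$ satisfies
$$
\|f(\exp(tY)aw)\|\le C(1+t)^me^{-n_0t}e^{r\|\log a\|}\qquad(t\ge0,\ a\in\overline{A^+},\ w\in\cW).
$$

Let $\epsilon'>0$. If $Y_1$ is dominant and close enough to $Y$, then $Y_1-(1-\epsilon')Y$ is dominant and has norm at most $2\epsilon'\|Y\|$. Taking $\epsilon'$ small we find that
$$
\|f(\exp(Z)w)\|\le Ce^{-(1+\gamma+\epsilon/2)\vr_G(Z)}
$$
for all dominant $Z$ in a conic neighborhood of $Y$. This neighborhood does not depend on $q_1$. Finitely many such neighborhoods cover the closed chamber. We let $q_0$ be the product of the corresponding polynomials $q\delta$, and (i) follows from (\ref{eq sufficient}).

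\medskip\noindent\emph{Proof of (ii).}
Fix $\Lambda$ and $(Y,e)\in\cE$, and put $\kappa=e-\vr_G(Y)\ge-(1+\gamma)\vr_G(Y)$. We write $\cF_Ff(\nu)_\Lambda$ for the component of $\cF_Ff(\nu)$ that belongs to $\Lambda$. By Lemma \ref{Lemma exponents}(ii) it suffices to prove that, for almost all $\nu$, no exponent of $E^\circ_F(\nu)\cF_Ff(\nu)_\Lambda$ takes the value $e$ at $Y$.

Take $\Pi$ from Lemma \ref{Lemma ODE} with $R=0$, $q=1$ and $n_0>-\kappa$. Let $\mathcal I\subseteq\cZ(\fg)$ be the prime ideal of elements that vanish on $\Lambda+\fa_{F,\C}^*$. Modulo $\mathcal I$ we write $\Pi=(z-\kappa)^m\Pi'$ with $\Pi'(\kappa)\notin\mathcal I$. We multiply $\Pi'$ by an element of $\cZ(\fg)\setminus\mathcal I$ that vanishes on each of the finitely many spaces $\Lambda'+\fa_{F,\C}^*$ that are not Weyl conjugate to $\Lambda+\fa_{F,\C}^*$. Put $D=\Pi'(-Y)$. By (\ref{eq large}), for all $\psi\in\cA_F$ and $\nu\in i\fa_F^*$,
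$$
\big(L_DE^\circ_F(\nu)\psi\big)\big(\exp(tY)aw\big)=e^{\kappa t}\,c(\nu,\psi;t,aw)+O(e^{-n_0t}).
$$
Here $c$ is linear in $\psi$ and polynomial in $t$, and all bounds are polynomial in $\nu$.

Let $h$ be the heat kernel on $G$ at time $1$ of the elliptic operator $\Omega_G-2\Omega_K$ formed from the Casimir elements. Convolution with $h$ maps $L^p(X)$ into its space of smooth vectors. It multiplies $\cF_Ff(\nu)_{\Lambda'}$ by a positive constant times $e^{\langle\nu,\nu\rangle}$. We apply (\ref{eq Sobolev}) to $L_D(h*f)$. Since $\kappa\ge-(1+\gamma)\vr_G(Y)$, we obtain
\begin{equation}\label{eq vanishing}
\int_{i\fa_F^*}c\big(\nu,\cF_F(h*f)(\nu);t,aw\big)\,d\nu=0 .
\end{equation}

The left-hand side of (\ref{eq vanishing}) is continuous in $f\in L^2(X,\tau)$. Hence the identity holds for all $\tau$-spherical $f$ with coordinates in the closure of $L^2_F(X)\cap L^p(X)$. This closure is $G$-invariant, and so it is stable under the spectral projections of $\cZ(\fg)$. We may therefore restrict the integral in (\ref{eq vanishing}) to any Borel set of infinitesimal characters. It follows that for almost all $\nu$
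$$
\sum_{(\Lambda',\nu')}c\big(\nu',\cF_F(h*f)(\nu')_{\Lambda'};t,aw\big)=0\qquad(t\ge0,\ a\in A^+,\ w\in\cW),
$$
where the finite sum is over the pairs for which $\Lambda'+\nu'$ is Weyl conjugate to $\Lambda+\nu$.

By Lemma \ref{Lemma exponents}(i), each term is a series in $a$ whose exponents have imaginary parts in $W_\fq\nu'$. The terms with $\nu'\in W_\fq\nu$ thus sum to zero by themselves. For generic $\nu$ these terms are all equal, by (b). Hence $c(\nu,\cF_Ff(\nu)_\Lambda;t,aw)=0$.

This polynomial is obtained by applying $\Pi'_{\Lambda+\nu}(\kappa+\partial_t)$ to the coefficient of $e^{\kappa t}$ in the expansion of $E^\circ_F(\nu)\cF_Ff(\nu)_\Lambda$ along the ray. For generic $\nu$ we have $\Pi'_{\Lambda+\nu}(\kappa)\ne0$, so this operator is injective on polynomials. The coefficient therefore vanishes for all $a\in A^+$ and $w\in\cW$. This means that no exponent takes the value $e$ at $Y$. \qed

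\section{Integrable cusp forms and the space $\SL(3,\C)/\SU(1,2)$}\label{Section cusp}

Let $P$ be a $\sigma$-parabolic subgroup and $L_P=P\cap\sigma P$. The orbit $PH/H$ is open in $X$, and therefore
\begin{equation}\label{eq Fubini}
\int_{L_P/(L_P\cap H)}\int_{N_P}|f(gln)|\,dn\,dl\le\|f\|_1\qquad(f\in L^1(X),\ g\in G).
\end{equation}
Thus $\cR_Pf$ is defined almost everywhere. We call $f\in L^1(X)$ a \emph{cusp form} if $\cR_Pf=0$ for all $\sigma$-parabolic subgroups $P\ne G$. By (\ref{eq Fubini}) the cusp forms make up a closed invariant subspace of $L^1(X)$.

\begin{Thm}\label{Thm cusp}
The space of cusp forms is the closure in $L^1(X)$ of the span of those $K$-finite square integrable joint eigenfunctions whose parameters $\mu$ satisfy
$$
|\mu(\beta^\vee)|>\frac12\sum_{\alpha>0}m_\alpha|\alpha(\beta^\vee)|\qquad(\beta\in\Sigma_n).
$$
\end{Thm}

\begin{proof}
Let $f$ be such an eigenfunction. It is integrable by Corollary \ref{Cor Lp}. To see that it is a cusp form we use Harish-Chandra's argument, as in \cite{Kr}. For $\varphi\in C_c^\infty(L_P/(L_P\cap H))$ the functional $f'\mapsto\int\varphi\,\cR_Pf'$ on $L^1(X)$ is continuous and $N_P$-invariant. Let $A$ be the $\sigma$-split vector part of the center of $L_P$. As $f$ is $\cZ(\fg)$-finite, the value of the functional at $L_af$ is an exponential polynomial in $a\in A$. It is integrable by (\ref{eq Fubini}), and hence it is zero. The same holds for the $K$-translates of $f$, so $\cR_Pf=0$.

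For the converse it suffices to consider a $\tau$-spherical cusp form $f$ that is a smooth vector of $L^1(X)$. By (\ref{eq Sobolev}) it is a Schwartz function. Let $P\ne G$ be standard, and let $E(P,\psi,\nu)$ be the unnormalized Eisenstein integral, defined as in \cite[Section 3.3]{FJK}. For $\Re\nu=\rho_P$ it is the $K$-average of a bounded $N_P$-invariant function on the open $P$-orbits. So it is bounded uniformly in $\nu$, and by Fubini's theorem it is orthogonal to $f$.

By \cite{D1} there is a non-zero polynomial $q$ such that $q(\nu)E(P,\psi,\nu)(x)$ is holomorphic near the tube $\Re\nu\in[0,1]\rho_P$ and grows polynomially in $\nu$ there for each $x$. On the imaginary axis the polynomial bound is uniform in $x$. Fix an imaginary $\nu_0$. By the three lines theorem,
$$
e^{z^2}q(\nu_0+z\rho_P)\,E(P,\psi,\nu_0+z\rho_P)(x)
$$
is bounded for $0\le\Re z\le1$ and $x\in X$. Its pairing with $f$ is holomorphic in the open strip, continuous on the closed strip, and zero for $\Re z=1$. It is therefore zero for $z=0$. Thus all Fourier transforms of $f$ that belong to proper parabolic subgroups vanish, and $f\in\cA_\Delta$ by \cite{D2}. Theorem \ref{Thm subseries}(ii) gives $f\in\cA_\Delta^1$.
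\end{proof}

We finally turn to the conjecture in \cite{Kr}. It is stated for the analytic vectors of $L^1(X)$. Convolution with the heat kernel shows that this does not affect closures in $L^2(X)$. Since $\cA_\emptyset^1=\cA_\emptyset$, Theorem \ref{Thm subseries} confirms that the integrable functions are dense in the most continuous part. The second half of the conjecture fails for one of the spaces studied in \cite{FJK}.

\begin{Prop}
Let $X=\SL(3,\C)/\SU(1,2)$. The orthocomplement of the most continuous part of $L^2(X)$ contains a series that is induced from an integrable discrete series of a Levi subgroup, but is orthogonal to all integrable functions in this orthocomplement.
\end{Prop}

\begin{proof}
By \cite[Section 3.1]{FJK} the orthocomplement is $L^2_F(X)$ with $|F|=1$. It is induced from the discrete series of the three-dimensional de Sitter space $\SL(2,\C)/\SU(1,1)$. This space has one positive root $\beta$, which is noncompact and has multiplicity $2$. Its discrete series have the parameters $|\mu(\beta^\vee)|=2,4,6,\dots$; see for example \cite{AFJS}. The coroot $\beta^\vee$ is conjugate in $\fg_\C$ to $\mathrm{diag}(1,-1,0)$, so
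$$
\vr_{M_F^s}(\beta^\vee)=2,\qquad\vr_G(\beta^\vee)=4 .
$$
By Corollary \ref{Cor Lp} the discrete series with $|\mu(\beta^\vee)|=4$ is integrable. Its functions are orthogonal to $\cA_F^1$, which contains only the parameters $6,8,\dots$. The assertion now follows from Theorem \ref{Thm subseries}(ii).
\end{proof}

\begin{Rem}
By \cite[Theorem 3.1]{FJK}, the Schwartz functions on this space that are annihilated by all minimal Radon transforms are dense in $L^2_F(X)$. Theorem \ref{Thm subseries} shows that the integrable ones among them miss exactly the two series with $|\mu(\beta^\vee)|=2$ and $|\mu(\beta^\vee)|=4$.
\end{Rem}

\end{document}
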